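\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathcal Z}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The attractor of an aggregation model]{A short proof of the global attractor theorem for a nonlocal aggregation model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Gal's theorem that the aggregation equation with subcritical degenerate diffusion, under no-flux or mixed boundary conditions, has a H\"older-bounded global attractor. A single growth lemma yields both the dissipative $L^\infty$ bound and the H\"older estimate. No $L^p$ estimates, singular integrals, stability estimates or quoted regularity theorems are needed. In the mixed case, the H\"older bound up to the Dirichlet boundary requires a condition on that part of the boundary. Such a condition is missing from the original statement, and we show by an example that it cannot be omitted.
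\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns the large-time dynamics of the equation
\begin{equation}\label{eq}
\partial_tu+\nabla\cdot(uV)=\Delta A(u),\qquad V=\nabla\K*u,
\end{equation}
in a bounded convex domain $\Omega\subset\R^d$, with $u$ extended by zero in the convolution. Up to a set of surface measure zero, $\partial\Omega$ is divided into disjoint relatively open parts $\Gamma_N$ and $\Gamma_D$, on which we impose
\begin{equation}\label{bc}
(\nabla A(u)-uV)\cdot n=0\ \text{ on }\Gamma_N,\qquad u=0\ \text{ on }\Gamma_D.
\end{equation}
The unknown $u\ge0$ is the density of a population whose members attract each other through $\K$ and avoid crowding through the diffusion $A(y)\sim y^m$, see \cite{TBL}. They are reflected at $\Gamma_N$ and lost at $\Gamma_D$. The Newtonian kernel gives the Patlak--Keller--Segel model.

Gal's main theorem \cite[Theorem 3.7]{Gal} states that, for $m$ above a critical value, \eqref{eq}--\eqref{bc} has a global attractor which is bounded in $C^\alpha(\overline\Omega)$ and is made up of complete bounded trajectories. His proof has several separate stages. Dissipative $L^p$ estimates are taken from \cite{BRB} if $\Gamma_D=\varnothing$, and derived with an eigenfunction weight otherwise. Calder\'on--Zygmund theory then bounds $V$, and an Alikakos--Moser iteration bounds $u$. H\"older continuity is quoted from the literature on degenerate parabolic equations. Finally, a stability estimate in $(H^1)^*$ allows the use of an abstract theorem from \cite{PZ}.

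Our aim is to derive all the required bounds from one growth lemma (Lemma \ref{growth}). It says that, at a scale where the drift is small, the supremum of $A(u)$ drops by a fixed fraction of the oscillation, provided $A(u)$ is well below its supremum on a set of definite size. For a solution of height $U$, the drift is small at scale $r$ when $r|V|\ll U^{m-1}$. If $U$ is large, the required set comes for free. The mass bound provides it at scale $r\sim U^{-1/d}$, and the Dirichlet condition provides it at scale $r\sim1$. These two choices produce the two critical exponents of \cite{Gal}, and they give the $L^\infty$ bound directly. At small scales the same lemma gives H\"older continuity. The attractor then comes from the Arzel\`a--Ascoli theorem.

The tools are classical. Lemma \ref{DG} is De Giorgi's iteration \cite{DG}, and the intrinsic cylinders and the two alternatives in Theorem \ref{holder} are those of DiBenedetto and Friedman \cite{DF}. The logarithmic test function and the Riccati inequality in Lemma \ref{growth} go back to Nash \cite{Nash} and Moser \cite{Moser}. We take $A(u)$ as the unknown, as in \cite{CE,HZ,Black}. H\"older estimates with drift are proved in \cite{KZ,HZ}. The closest result is that of Black \cite{Black}, who reaches a no-flux boundary for convex $A$ and more general drifts. For $L^\infty$ bounds in Keller--Segel systems by De Giorgi's method see \cite{PV,DFZ}, and for sharp smoothing rates in $\R^d$ see \cite{LM}. Attractors without uniqueness are treated in general by Ball \cite{Ball}. What we add is the use of the growth lemma as the source of dissipativity, and a short proof of that lemma which covers both boundary conditions at once.

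One point of the original statement has to be corrected. If $\Gamma_D\ne\varnothing$, we prove the H\"older bound up to $\Gamma_D$ under the thickness condition \eqref{thick}; a geometric condition also appears in the linear theory \cite{DER}. All other assertions are proved for arbitrary $\Gamma_D$. The theorem is stated and proved in Section \ref{main}. Section \ref{thin}, which is not part of the proof, shows that for arbitrary $\Gamma_D$ the original statement is false. We do not treat the further results of \cite{Gal} on critical or non-degenerate diffusion.

\section{Weak solutions}

Let $\sigma$ denote surface measure. There are two cases:
\[
\text{(i)}\quad\Gamma_D=\varnothing,\qquad\qquad\text{(ii)}\quad\sigma(\Gamma_D)>0.
\]
We assume the following.
\begin{description}
\item[H1] $\Omega\subset\R^d$, $d\ge1$, is open, bounded and convex, with diameter $R$.
\item[H2] $A\in C^1[0,\infty)$, $A(0)=0$, and $cy^{m-1}\le A'(y)\le Cy^{m-1}$ for all $y\geq 0$, where $m>1$.
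\item[H3] $\nabla\K\in L^q_{\rm loc}(\R^d)$ for some $q\in[1,\infty)$. In case (i), $m>1+\frac1q-\frac1d$. In case (ii), $m>2$.
\end{description}
The phase space $\Z$ consists of the nonnegative $u_0\in L^\infty(\Omega)$, subject in case (i) to $\int u_0\le M$ for a fixed $M$. Positive constants $c,C$ may depend on these data, but never on the solution or on time.

\begin{remark}
These hypotheses are weaker than those of \cite{Gal}. In case (ii) take $q=1$. In case (i) it is assumed there that $m>1+\frac1\gamma-\frac2d\ge1$, where $\gamma$ measures the singularity of the kernel: $\nabla\K\in L^{q_*,\infty}_{\rm loc}$ with $\frac1{q_*}=\frac1\gamma-\frac1d$ (see \cite[Definition 5, Lemmas 1 and 3]{BRB}). Any $q$ slightly below $q_*$ then satisfies H3.
\end{remark}

Let $H^1_D$ be the space of functions in $H^1(\Omega)$ whose trace vanishes on $\Gamma_D$.

\begin{definition}
A function $u\ge0$ is a \emph{weak solution} on an interval $I$ if, for each compact interval $J\subset I$,
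\[
u\in L^\infty(\Omega\times J),\qquad A(u)\in L^2(J;H^1_D),\qquad\partial_tu\in L^2(J;(H^1_D)^*),
\]
and, for almost every $t$,
\begin{equation}\label{weak}
\langle\partial_tu,\varphi\rangle+\int_\Omega(\nabla A(u)-uV)\cdot\nabla\varphi=0\qquad\text{for all }\varphi\in H^1_D.
\end{equation}
\end{definition}

Weak solutions are continuous in time with values in $(H_D^1)^*$. In case (i) they conserve mass, so in both cases a solution that starts in $\Z$ stays there. H\"older's inequality gives the only property of the kernel that our estimates need:
\begin{equation}\label{drift}
\|V\|_{\infty}\le C\|u\|_\infty^{1/q}\|u\|_1^{1-1/q}.
\end{equation}

We use the standard chain rule (cf.\ \cite{AL}). Let $\psi$ be monotone and Lipschitz, let $\Psi'=\psi\circ A$, and let $\zeta(x,t)$ be Lipschitz with $\zeta\psi(A(u))=0$ on $\Gamma_D$. Then, in the sense of distributions in time,
\begin{equation}\label{chain}
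\frac d{dt}\int\zeta^2\Psi(u)=\int\Psi(u)\,\partial_t\zeta^2-\int(\nabla A(u)-uV)\cdot\nabla\big(\zeta^2\psi(A(u))\big).
\end{equation}
Indeed, we may assume that $\psi$ is nondecreasing, so that
\[
\Psi(u(t+h))-\Psi(u(t))\ge\psi(A(u(t)))\,(u(t+h)-u(t)).
\]
Multiply by $\zeta^2$ and a nonnegative test function of $t$, integrate, and divide by $h$. By \eqref{weak}, the limits $h\downarrow0$ and $h\uparrow0$ give the two inequalities in \eqref{chain}. The choice $\zeta=1$, $\psi(s)=s$ yields
\begin{equation}\label{energy}
\frac d{dt}\int\Psi(u)+\frac12\int|\nabla A(u)|^2\le\frac12\int|uV|^2.
\end{equation}

For $x_0\in\overline\Omega$ and $0<r\le R$ we write
\[
D=\frac{\Omega-x_0}r,\quad\Gamma=\frac{\Gamma_D-x_0}r,\quad D_\rho=D\cap B_\rho(0),\quad Q_\rho=D_\rho\times(-\rho^2,0).
\]
Convexity makes the Sobolev and Poincar\'e inequalities uniform in $x_0$ and $r$.

\begin{lemma}\label{convex}
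With constants depending only on $\Omega$, we have $|D_1|\ge c$ and
\begin{equation}\label{sob}
\|h\|_{L^{d/(d-1)}(D_\rho)}+\int_{\partial D_\rho}|h|\,d\sigma\le C\int_{D_\rho}(|h|+|\nabla h|),\qquad\rho=1,2.
\end{equation}
Moreover, if $\zeta(x)=\min\{1,(3-|x|)_+\}$ and $0\le g\in H^1(D_3)$ vanishes on $\Gamma\cap B_2$, then
\begin{equation}\label{poin}
\Big(|\{g=0\}\cap D_1|+\sigma(\Gamma\cap B_2)\Big)\int_{D_3}\zeta g\le C\int_{D_3}\zeta|\nabla g|.
\end{equation}
\end{lemma}

\begin{proof}
The homothety with center $x_0$ and ratio $r/R$ maps $\Omega$ into $\Omega\cap B_r(x_0)$. Hence $D_1$ contains a ball $B_c(p)$, and $(x-p)\cdot n\ge c$ on $\partial D_\rho$ by convexity. The divergence theorem for the field $(x-p)|h|$ bounds the boundary integral in \eqref{sob}. The Sobolev inequality in $BV(\R^d)$, applied to $h$ extended by zero, then bounds the other term.

For $z\in D_2$ put $h(z)=\int_{D_3}\zeta(x)|g(x)-g(z)|\,dx$. The segment from $z$ to $x$ lies in $D_3$, and $\zeta\ge\zeta(x)$ on it. Therefore
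\[
\int_{D_2}h\le5\int_0^1\!\int_{D_2}\!\int_{D_3}(\zeta|\nabla g|)(sx+(1-s)z)\,dx\,dz\,ds\le C\int_{D_3}\zeta|\nabla g|,
\]
where we changed variables in $x$ for $s\ge\frac12$ and in $z$ for $s<\frac12$. Since $|\nabla h|\le C\zeta|\nabla g|$ in $D_2$, the same bound holds for $\int_{\partial D_2}h\,d\sigma$ by \eqref{sob}. As $h=\int\zeta g$ wherever $g=0$, we obtain \eqref{poin}.
\end{proof}

\section{Regularity and the global attractor}\label{main}

Put $\kappa=1-\frac1m\in(0,1)$. For a vertex $(x_0,t_0)$ and $W>0$ let
\[
Q(r,W)=(\Omega\cap B_r(x_0))\times(t_0-r^2W^{-\kappa},t_0).
\]
Suppose that $u$ is a weak solution with $W-\omega\le A(u)\le W$ in $Q(3r,W)$, where $0<\omega\le W$ and $0<r\le R$. We normalize it by setting
\begin{equation}\label{norm}
v=1-\frac{W-A(u)}\omega,\qquad F=\frac r\omega\,uV,\qquad b(s)=\frac{W^\kappa}\omega A^{-1}(W-\omega+\omega s),
\end{equation}
with $u$ and $V$ evaluated at $(x_0+rx,\,t_0+r^2W^{-\kappa}t)$. Then $0\le v\le1$ in $Q_3$, $v\le0$ on $\Gamma$, and $\partial_tb(v)=\nabla\cdot(\nabla v-F)$. By this equation we always mean the rescaled form of \eqref{chain},
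\begin{equation}\label{test}
\frac d{dt}\int_D\zeta^2G(v)=\int_D G(v)\,\partial_t\zeta^2-\int_D(\nabla v-F)\cdot\nabla(\zeta^2\psi(v)),\qquad G'=\psi b',
\end{equation}
for $\zeta\psi(v)$ vanishing on $\Gamma$. Its form is preserved by parabolic rescaling and by replacing $(v,b,F)$ with $\big((v-k)/\eta,\ b(k+\eta\,\cdot)/\eta,\ F/\eta\big)$, $\eta\ne0$.

By H2, $(A^{-1})'(w)$ is comparable to $w^{-\kappa}$. Since $sW\le W-\omega+\omega s\le W$, it follows that $c\le b'(s)\le Cs^{-\kappa}$ on $(0,1)$. Thus, for some $\Lambda$ depending only on $A$,
\begin{equation}\label{b}
b'\ge\Lambda^{-1}\text{ on }(0,1),\qquad b'\le\Lambda\text{ on }(\tfrac12,1),\qquad b(1)-b(0)\le\tfrac12\Lambda.
\end{equation}
In the next two lemmas, constants depend only on $\Omega$ and $\Lambda$ unless stated otherwise.

\begin{lemma}\label{DG}
There is $\nu>0$ with the following property. Let $(v,b,F)$ satisfy \eqref{test} in $Q_1$, with $v\le1$, $|F|\le1$, and $v\le0$ on $\Gamma\cap B_1$. Assume that $b'\ge\Lambda^{-1}$ on $(0,1)$ and $b(1)-b(0)\le\Lambda$. If $|\{v>0\}\cap Q_1|\le\nu$, then $v\le\frac12$ in $Q_{1/2}$.
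\end{lemma}

\begin{proof}
Let $k_j=\frac12(1-2^{-j})$, $\rho_j=\frac12(1+2^{-j})$ and $Y_j=|\{v>k_j\}\cap Q_{\rho_j}|$. In \eqref{test} take $\psi(s)=(s-k_j)_+$ and a cutoff $0\le\zeta\le1$ that equals $1$ on $Q_{\rho_{j+1}}$, vanishes for $|x|\ge\rho_j$ and for $t\le-\rho_j^2$, and satisfies $|\nabla\zeta|+|\partial_t\zeta|\le C2^j$. With $G(k_j)=0$ we have $\psi(v)^2/(2\Lambda)\le G(v)\le\Lambda1_{\{v>k_j\}}$. By Young's inequality, $f=\zeta\psi(v)$ therefore satisfies
\[
\sup_t\int_{D_1}f^2+\iint_{Q_1}(f^2+|\nabla f|^2)\le C4^jY_j.
\]
H\"older's inequality and \eqref{sob} give, for almost every $t$,
\[
\int f^{2+2/d}\le\|f^2\|_{d/(d-1)}\Big(\int f^2\Big)^{1/d}\le C\int(f^2+|\nabla f|^2)\,\Big(\int f^2\Big)^{1/d}.
\]
Integrate in time and use that $f\ge2^{-j-2}$ on $\{v>k_{j+1}\}\cap Q_{\rho_{j+1}}$. This gives $Y_{j+1}\le C^{j+1}Y_j^{1+1/d}$ with some $C>1$. For $\nu=C^{-d(d+1)}$, induction yields $Y_j\le\nu C^{-dj}\to0$.
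\end{proof}

\begin{lemma}[Growth lemma]\label{growth}
For every $\mu>0$ there are $\delta,\theta\in(0,\frac14)$ with the following property. If $v,F$ are given by \eqref{norm}, $|F|\le\delta$ in $Q_3$, and
\begin{equation}\label{size}
|\{v\le\tfrac12\}\cap Q_1|+\sigma(\Gamma\cap B_2)\ge\mu,
\end{equation}
then $v\le1-\delta$ in $Q_\theta$.
\end{lemma}

\begin{proof}
Let $\eta=2\delta<\frac14$, to be fixed at the end, and set
\[
\psi(s)=\Big(\frac1{1+\eta-s}-2\Big)_+\quad(s\le1),\qquad g=\log_+\frac1{2(1+\eta-v)}.
\]
Both $\psi(v)$ and $g$ vanish where $v\le\frac12$, and $g-1\le\int_0^v\psi\le g$. By \eqref{b}, with $G(0)=0$,
\begin{equation}\label{Gg}
\Lambda^{-1}(g-1)\le G(v)\le\Lambda g.
\end{equation}
Take $\zeta$ as in Lemma \ref{convex}. Where $\psi=\psi(v)$ is positive, we have $\nabla g=(\psi+2)\nabla v$, $\nabla\psi=(\psi+2)\nabla g$ and $(\psi+2)|F|\le\delta/\eta\le1$. Hence
\[
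(\nabla v-F)\cdot\nabla(\zeta^2\psi)=\big(\nabla g-(\psi+2)F\big)\cdot\Big(\zeta^2\nabla g+\frac{2\psi}{\psi+2}\zeta\nabla\zeta\Big)\ge\frac12\zeta^2|\nabla g|^2-C.
\]
The resulting inequality is trivial where $\psi=0$. Put
\[
y(t)=\int\zeta^2G(v),\qquad a(t)=|\{v(t)\le\tfrac12\}\cap D_1|+\sigma(\Gamma\cap B_2).
\]
By \eqref{Gg} and \eqref{poin}, $ay\le C\|\zeta\nabla g\|_2$. So \eqref{test} gives
\[
y'\le C_1-ca^2y^2\qquad\text{on }(-1,0),
\]
with constants independent of $\eta$. The function $z=y-C_1(t+1)$ is nonincreasing, and $(1/z)'\ge ca^2$ as long as $z>0$. Thus $z(t)>0$ implies
\[
\frac1{z(t)}\ge c\int_{-1}^ta^2\ge c\Big(\int_{-1}^ta\Big)^2.
\]
We have $\int_{-1}^0a\ge\mu$ by \eqref{size}, and $a\le C$ by \eqref{sob}. So there is $\theta=\theta(\mu)\in(0,\frac14)$ with $\int_{-1}^{-4\theta^2}a\ge\mu/2$, and then $y\le C(\mu)$ on $(-4\theta^2,0)$. Since $g\ge\log\frac1{4\eta}$ where $v>1-\eta$, \eqref{Gg} gives
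\[
|\{v(t)>1-\eta\}\cap D_1|\le\frac{C(\mu)}{\log(1/(4\eta))}\qquad\text{for a.e. }t\in(-4\theta^2,0).
\]
Fix $\eta$ so that the right-hand side is at most $(2\theta)^d\nu$. Then Lemma \ref{DG} applies, at scale $2\theta r$, to $(v(2\theta x,4\theta^2t)-1+\eta)/\eta$: the new $b'$ lies in $[\Lambda^{-1},\Lambda]$ on $(0,1)$, and the new drift is $2\theta F/\eta$. We conclude that $v\le1-\eta/2$ in $Q_\theta$.
\end{proof}

We first use the growth lemma for large values of $u$.

\begin{proposition}\label{sup}
Every weak solution on $[0,T]$ with $u(0)\in\Z$ satisfies
\[
\|u(t)\|_\infty\le C(1+1/t)^{1/(m-1)},\qquad0<t\le T,
\]
with $C$ independent of $T$ and $u(0)$.
\end{proposition}

\begin{proof}
\emph{Step 1} (A large maximum drops). Let $W$ be large, and let $r=r(W)\le R$ be as chosen below. Suppose that $A(u)\le W$ in $\Omega\times(t_0-9r^2W^{-\kappa},t_0)$, so that $u\le CW^{1/m}$ there. Normalize with $\omega=W$ at any $x_0\in\Omega$.

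In case (i) take $r^d=LW^{-1/m}$. Where $v>\frac12$ we have $u\ge cW^{1/m}$, so the mass bound gives $|\{v(t)>\frac12\}|\le Cr^{-d}W^{-1/m}=C/L$. As $|D_1|\ge c$, we can fix $L$ so that \eqref{size} holds with $\mu=c/2$. By \eqref{drift},
\[
|F|\le CW^{(1+\frac1q-\frac1d-m)/m}.
\]
In case (ii) take $r=R$. Then \eqref{size} holds with $\mu=R^{1-d}\sigma(\Gamma_D)$, and
\[
|F|\le CW^{(2-m)/m}.
\]
Both exponents are negative by H3. So for $W$ above a fixed threshold, Lemma \ref{growth} gives $A(u)\le(1-\delta)W$ in $\Omega\times(t_0-\theta^2r^2W^{-\kappa},t_0)$.

\emph{Step 2} (Absorption). Let $\phi(t)=(1+1/t)^{1/\kappa}$, and let $N<\infty$ be the essential supremum of $A(u)/\phi$ over $\Omega\times(0,T)$. For $t_0\in(0,T]$ put $W=(1+\delta)N\phi(t_0)$. Then $W\ge N$ and $9r^2W^{-\kappa}\le9R^2N^{-\kappa}t_0$. Suppose that $N$ exceeds a suitable constant. Then the times in Step 1 are so close to $t_0$, in ratio, that they are positive and satisfy $\phi(t)\le(1+\delta)\phi(t_0)$. Hence $A(u)\le W$ at those times, and Step 1 gives
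\[
A(u(t))\le(1-\delta^2)N\phi(t_0)\le(1-\delta^2)N\phi(t)\qquad\text{for }t_0-\theta^2r^2W^{-\kappa}<t<t_0.
\]
These intervals cover $(0,T)$, since their length is a positive continuous function of $t_0$. This contradicts the definition of $N$. So $N\le C$, which is the claim.
\end{proof}

\begin{remark}\label{mass}
The argument for case (i) uses only that $\int u(t)\le M$. Under this bound it applies to any $\Gamma_D$, with a constant independent of $\Gamma_D$. Moreover, the mass cannot increase if $V\in L^\infty_{\rm loc}(I;H^1(\Omega))$, which holds for the kernels of \cite{Gal} by \cite[Lemma 2]{BRB}. Indeed, \eqref{chain} with $\zeta=1$ and $\psi(s)=\min\{s/\varepsilon,1\}$ gives
\[
\frac d{dt}\int\Psi(u)\le\int V\cdot\nabla H,\qquad H=\frac1\varepsilon\int_0^{\min\{A(u),\varepsilon\}}A^{-1}(s)\,ds\in[0,A^{-1}(\varepsilon)].
\]
Integrate by parts and let $\varepsilon\to0$. For these kernels and data of bounded mass, the results of this section therefore hold in case (ii) with the exponent of case (i), which is not reached in \cite{Gal}.
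\end{remark}

We now use the growth lemma at small scales. Call $\Gamma_D$ \emph{thick} if, for some $c_0>0$,
\begin{equation}\label{thick}
\sigma(\Gamma_D\cap B_r(z))\ge c_0r^{d-1}\qquad\text{for all }z\in\Gamma_D,\ 0<r\le R.
\end{equation}
This holds if $\Gamma_D$ is empty, or is a finite union of Lipschitz subdomains of $\partial\Omega$. Let $X=\overline\Omega$ if $\Gamma_D$ is thick. Otherwise let $X=\{x\in\overline\Omega:\dist(x,\Gamma_D)>\varepsilon\}$, with $\varepsilon>0$ arbitrary.

\begin{theorem}\label{holder}
There is $\alpha\in(0,1)$ such that every weak solution on $[0,\infty)$ with $u(0)\in\Z$ satisfies
\[
\|u\|_{C^{\alpha,\alpha/2}(X\times[\tau,\infty))}\le C(\tau,X)\qquad\text{for all }\tau>0.
\]
\end{theorem}

\begin{proof}
By Proposition \ref{sup}, $A(u)\le W_0$ and $|uV|\le C_0$ for $t\ge\tau/2$, with $W_0,C_0$ independent of $u$. Take $\delta,\theta$ from Lemma \ref{growth} with $\mu=\min\{\nu,c_0\}$, or with $\mu=\nu$ if $\Gamma_D$ is not thick. Choose $r_0\le R$ so small that $9r_0^2W_0^{-\kappa}\le\tau/2$ and $C_0r_0\le\delta W_0$. If $\Gamma_D$ is not thick, require also $r_0\le\varepsilon$. Set
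\[
r_n=(\theta/5)^nr_0,\qquad\omega_n=(1-\delta)^nW_0.
\]
Fix a vertex in $X\times[\tau,\infty)$. We construct $W_n\in[\omega_n,W_0]$ such that
\begin{equation}\label{ind}
W_n-\omega_n\le A(u)\le W_n\qquad\text{in }Q(3r_n,W_n).
\end{equation}
This holds for $n=0$. Given $W_n$, normalize with $(r_n,W_n,\omega_n)$. Then $|F|\le C_0r_n/\omega_n\le\delta$, and there are two alternatives.
\begin{itemize}
\item If \eqref{size} holds, then $v\le1-\delta$ in $Q_\theta$. Put $W_{n+1}=W_n-\delta\omega_n$.
\item If \eqref{size} fails, then $\Gamma\cap B_1=\varnothing$, by \eqref{thick} or because $r_n\le\varepsilon$. Also $|\{v\le\frac12\}\cap Q_1|\le\nu$. By \eqref{b}, Lemma \ref{DG} applies to $1-2v$ and gives $v\ge\frac14\geq\delta$ in $Q_{1/2}$. Put $W_{n+1}=W_n$.
\end{itemize}
In both cases $0\le W_{n+1}-\omega_{n+1}\le A(u)\le W_{n+1}$ in $Q(\theta r_n,W_n)$. This cylinder contains $Q(3r_{n+1},W_{n+1})$, because $W_{n+1}\ge W_n/2$. So \eqref{ind} holds for all $n$.

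Since $W_n\le W_0$, the essential oscillation of $A(u)$ on $Q(r_n,W_0)$ is at most $(1-\delta)^nW_0$, for every $n$ and every vertex. Hence $A(u)$ is uniformly H\"older continuous with exponent $\log(1-\delta)/\log(\theta/5)$. Finally, $A^{-1}$ is H\"older continuous with exponent $1/m$ by H2.
\end{proof}

For $B\subset\Z$ define
\[
S(t)B=\{u(t):u\text{ is a weak solution on }[0,\infty)\text{ with }u(0)\in B\}.
\]
Whenever the problem is well posed, this is the solution semigroup; see \cite{BS,BRB} for case (i) and \cite[Theorem 2.5]{Gal} for case (ii). Our theorem concerns all weak solutions, and its proof uses neither existence nor uniqueness. Let $\Xi$ be the set of weak solutions on $\R$ with values in $\Z$. It contains $0$.

\begin{theorem}\label{attractor}
Assume H1--H3 and let $\A=\{u(0):u\in\Xi\}$.
\begin{enumerate}
\item[(a)] $\Xi$ is bounded in $L^\infty(\Omega\times\R)$ and in $C^{\alpha,\alpha/2}(X\times\R)$.
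\item[(b)] $\A$ is the global attractor in $\Z$ for the metric of $(H^1_D)^*$, and of $L^p(\Omega)$ for every $1\le p<\infty$. That is, $\A$ is compact, $S(t)\A=\A$ for all $t\ge0$, and
\[
\sup_{w\in S(t)\Z}\dist(w,\A)\to0\qquad\text{as }t\to\infty.
\]
\item[(c)] If $\Gamma_D$ is thick, in particular in case (i), then $\Xi$ is bounded in $C^{\alpha,\alpha/2}(\overline\Omega\times\R)$, $\A$ is bounded in $C^\alpha(\overline\Omega)$, and (b) also holds for the uniform metric.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a), and the bounds in (c), follow from Proposition \ref{sup} and Theorem \ref{holder} applied to time translates.

Let $u_n$ be weak solutions on $[-t_n,\infty)$ with values in $\Z$, where $t_n\to\infty$. We claim that a subsequence of $u_n(0)$ converges to a point of $\A$ in all the metrics listed. By Proposition \ref{sup}, Theorem \ref{holder} and the Arzel\`a--Ascoli theorem, a subsequence converges boundedly and locally uniformly in $\Omega\times\R$ to some $u$. If $\Gamma_D$ is thick, the convergence is locally uniform in $\overline\Omega\times\R$. Thus $u_n(t)\to u(t)\in\Z$ in $L^p(\Omega)$ for all $t$ and all $p<\infty$. Consequently $u_n\nabla\K*u_n\to u\nabla\K*u$ in $L^2_{\rm loc}(\R;L^2)$. By \eqref{energy}, $A(u_n)\rightharpoonup A(u)$ in $L^2_{\rm loc}(\R;H^1_D)$. We may therefore pass to the limit in \eqref{weak}, so $u\in\Xi$ and the claim follows.

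Applied to $u_n\in\Xi$, the claim shows that $\A$ is compact. Applied to translates of solutions on $[0,\infty)$, it shows that every sequence $w_n\in S(t_n)\Z$ with $t_n\to\infty$ has a subsequence converging to a point of $\A$. This is the attraction property. Since $\Xi$ is invariant under time translations, $\A\subset S(t)\A$. Conversely, a solution starting from $u(0)$, with $u\in\Xi$, can be joined to $u|_{t\le0}$ to form an element of $\Xi$. Hence $S(t)\A\subset\A$.
\end{proof}

\section{Thin Dirichlet sets}\label{thin}

In \cite{Gal}, the sets $\Gamma_D$ and $\Gamma_N\neq\varnothing$ are only required to be disjoint and open, with $\sigma$-null relative boundaries and dense union. The theorem there asserts that $S(t)$ is a continuous semigroup in the metric of $(H^1_D)^*$ whose attractor is bounded in $C^\alpha(\overline\Omega)$. In this generality the assertion fails.

\begin{proposition}
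There are data satisfying all the assumptions of \cite{Gal}, with $d=2$ and $m=3$, for which either $S(t)$ is not a continuous semigroup or $\A\not\subset C(\overline\Omega)$.
\end{proposition}

\begin{proof}
\emph{Step 1} (Steady states). Let $\K$ be smooth, radially nonincreasing, constant near infinity, and equal to $-|x|^2/2$ on $\Omega-\Omega$. If $u$ has mass $M$ and barycenter $\bar x$, then $V=-M(x-\bar x)$. Let $A'(y)$ equal $y^2$ on $[0,1]$, $1$ on $[1,L]$, and $(y/L)^2$ on $[L,\infty)$. Put $P(y)=\int_0^yA'(s)s^{-1}ds$. The function on $\R^2$ defined by
\begin{equation}\label{bump}
P(u)=\tfrac M2\,(\varrho^2-|x-\bar x|^2)_+
\end{equation}
has mass $2\pi A(y)/M$, where $y$ is its maximum. So its mass is $M$ exactly when
\[
M=M(y):=\sqrt{2\pi A(y)},\qquad\varrho^2=\varrho(y)^2:=2P(y)/M(y).
\]
Now $\varrho(1)$ does not depend on $L$, while $\varrho(L)\to0$ as $L\to\infty$. Fix $L>1$ with $\varrho(L)<\varrho(1)$, and let $\Omega$ be a disc centered at $0$ with radius strictly between these numbers. The function \eqref{bump} with $y=L$ and $\bar x=0$ has compact support in $\Omega$. It is a steady state $u^*$ for every $\Gamma_D$, with mass $M(L)>M(1)$.

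We claim that if $0\le u\in C(\overline\Omega)$ has mass $M=M(1)$ and $\nabla A(u)=uV$, then $u>0$ on $\partial\Omega$. On each component of $\{u>0\}$ the function $P(u)+\frac M2|x-\bar x|^2$ is constant. So each component has the form $\Omega\cap B_\varrho(\bar x)$ and contains $\bar x$. Thus there is only one, and \eqref{bump} holds in $\Omega$ for some $\varrho$. On $\partial\Omega$, $A(u)$ is then a nondecreasing function of $n\cdot\bar x$. Since $\int_{\partial\Omega}A(u)\,n\,d\sigma=\int uV=0$, it is constant there. If this constant were zero, we would have $B_\varrho(\bar x)\subset\Omega$ and hence $\varrho=\varrho(1)$, which exceeds the radius of $\Omega$. This proves the claim.

\emph{Step 2} (The Dirichlet sets). Let $E$ be a middle-thirds Cantor set in an arc of $\partial\Omega$, and let $\lambda$ be its Cantor measure. As $\lambda$ has finite logarithmic energy,
\begin{equation}\label{cantor}
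\Big|\int f\,d\lambda\Big|\le C\|f\|_{H^1(\Omega)}\qquad\text{for }f\in H^1(\Omega)\cap C(\overline\Omega).
\end{equation}
Let $\Gamma_D^j$ be a union of short open arcs, one centered in each gap of $E$. Points have zero capacity in the plane. So the arcs can be taken so short that some $\chi_j\in H^1(\Omega)$ equals $1$ on $\Gamma_D^j$ and has norm at most $1/j$. Together with $\Gamma_N^j=\partial\Omega\setminus\overline{\Gamma_D^j}$, this is an admissible partition, and $E\subset\overline{\Gamma_D^j}$.

\emph{Step 3} (Contradiction). Suppose that, for every $j$, $S_j(t)$ is a continuous semigroup and $\A_j\subset C(\overline\Omega)$. For fixed $t>0$, the mass of $S_j(t)(su^*)$ varies continuously from $0$ to $M(L)$ as $s$ runs over $[0,1]$. So it equals $M(1)$ for some $s$. Translate in time and let $t\to\infty$, as in the proof of Theorem \ref{attractor}. We obtain complete solutions $u_j$ with mass $M(1)$ at time $0$. By Remark \ref{mass}, their mass never exceeds $M(L)$, and they are bounded uniformly in $j$. Their interior H\"older bounds are then uniform as well.

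Along a subsequence, $u_j\to u$ locally uniformly in $\Omega\times\R$, and $A(u_j)\rightharpoonup A(u)$ in $L^2_{\rm loc}(\R;H^1)$. Testing with $(1-\chi_j)\varphi$, $\varphi\in C^1(\overline\Omega)$, shows that $u$ is a complete solution of the no-flux problem, with mass $M(1)$. By Theorem \ref{attractor}, it is uniformly H\"older continuous on $\overline\Omega\times\R$. For almost every $t$, the continuous function $A(u_j(t))$ vanishes on $\Gamma_D^j$, hence on $E$. By \eqref{cantor} and weak convergence, $u=0$ on $E\times\R$.

Finally, no-flux solutions satisfy the energy inequality \cite[Proposition 1]{BRB}
\[
\mathcal E(u(t))+\int_0^t\!\int_\Omega\frac{|\nabla A(u)-uV|^2}u\le\mathcal E(u(0))\qquad\text{for a.e. }t>0,
\]
where $\mathcal E(u)=\int\Phi(u)-\frac12\int u\,\K*u$ and $\Phi''(y)=A'(y)/y$. Since $u$ is bounded, there are times $t_k\to\infty$ along which $\nabla A(u)-uV\to0$ in $L^2(\Omega)$ and $u(t_k)$ converges uniformly. The limit has mass $M(1)$, solves $\nabla A(u)=uV$, and vanishes on $E$. This contradicts Step 1.
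\end{proof}

\end{document}
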